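\documentclass[conference,compsoc,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\qbar}{\overline{q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\free}{\mathsf{free}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}

\begin{document}

\title{Soundness of Quantum Separation Logic\\ by Conditioning on the Frame}
\author{Claude}
\date{Autonomous unpublished manuscript}
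\maketitle

\begin{abstract}
We give a short proof of the soundness theorem for the quantum separation
logic of Zhou, Barthe, Hsu, Ying and Yu. The hard case of that theorem is the
frame rule with a supported postcondition, which was established by purifying
the input and dilating the program. We instead condition the input on a
measurement of the frame and apply the premise of the rule a second time. The
argument needs no auxiliary system, treats both side conditions of the rule
together, and works in infinite dimension. We verify every rule from the
definitions, assuming termination only on the input at hand.
\end{abstract}

\section{Introduction}

In the logic of Bunched Implications (BI)~\cite{OP99}, a formula $\phi*\psi$
describes a resource with two separate parts. Separation logic~\cite{Rey02}
turns this connective into a tool for verification through the frame rule,
which passes from $\{\phi\}C\{\psi\}$ to $\{\phi*\mu\}C\{\psi*\mu\}$ when the
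program $C$ leaves the frame $\mu$ alone. Barthe, Hsu and Liao~\cite{BHL19}
read separation as probabilistic independence. Zhou, Barthe, Hsu, Ying and
Yu~\cite{ZBHYY21} read it as factorisation of a quantum state, and built a
Quantum Separation Logic (QSL) on this reading. Their main theorem says that
every triple derivable in QSL for an almost surely terminating program is
valid. This paper gives a simpler proof of it.

\smallskip
\textbf{Motivating a Second Proof}:
The frame rule of QSL applies in two situations. In the first, the
precondition mentions every variable of the program and of the postcondition.
In the second, the postcondition is \emph{supported}: it determines the state
of its variables uniquely. The second form drives the security proofs
of~\cite{ZBHYY21} for the quantum one-time pad and for secret sharing. It is
also the difficult one, because the program may now read variables that are
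entangled with the frame.

The original proof of this case has four steps and adds four auxiliary
systems. It dilates the program to a unitary, extracts from the output a
family of isometries with mutually orthogonal ranges, computes a partial trace
in a basis built from them, and reaches general inputs through the unitary
equivalence of purifications. The first form of the rule has a separate proof.

\smallskip
\textbf{Technical Challenges and Contributions}:
Our proof is one induction on derivations and uses none of these
constructions. It rests on two choices.
\begin{enumerate}
\item \textbf{Conditioning on the frame.} Two registers are independent
exactly when no outcome of an operation on the second changes the state of the
first. So condition the input on such an outcome in the frame. The variables
of $\phi$ keep their state, since they are independent of the frame. Under
either side condition, the variables of $\psi$ then keep their state in the
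output. But conditioning commutes with the program, so we have just shown that
these variables are independent of the frame in the output.

\item \textbf{Termination on one input.} A terminating program may have
subprograms that diverge on some inputs. We therefore prove that a derivable
triple holds on each input from which the program terminates almost surely.
This stronger statement passes through all the rules.
\end{enumerate}
The test for independence is folklore, and the step of moving a measurement in
front of a channel appears in work on randomising maps~\cite{HLSW04}. Our
contribution is to show that they suffice for the frame rule of QSL.
Section~\ref{sec:related} discusses these sources.

\smallskip
\textbf{Scope}:
We treat all rules and all assertions of the soundness theorem
of~\cite{ZBHYY21}. Beyond elementary operator theory, we import only the
standard semantics of quantum \textbf{while}-programs. We make explicit three
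conventions on which the original proof also relies. The main one is that a
state satisfies a formula only if it contains the variables of that formula.
Section~\ref{sec:conventions} shows that the theorem is false if any of the
three is dropped.

\section{Preliminaries}\label{sec:prelim}

We fix notation and record the two facts about quantum operations that we
need. The proofs of all numbered statements are in the Supplementary Material.

\subsection{Basics of Quantum Information}

Each variable $q$ has a separable Hilbert space $\cH_q$ of dimension at least
two, possibly infinite, with an orthonormal basis $\ket0,\ket1,\dots$. Sets of
variables are finite, and $\cH_S=\bigotimes_{q\in S}\cH_q$. An operator on
$\cH_S$ acts as the identity on all other variables.

\smallskip
\noindent\textbf{Summary of Notations.}
\begin{itemize}
\item A \emph{state} $\rho$ with domain $\dom(\rho)=S$ is a positive
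trace-class operator on $\cH_S$. It is \emph{normalised} if $\tr\rho=1$.
\item For $A\subseteq\dom(\rho)$, the marginal $\rho|_A$ is the state on $A$
with $\tr(Z\,\rho|_A)=\tr(Z\rho)$ for all bounded $Z$ on $\cH_A$. We write
$\sigma\preceq\rho$ if $\sigma$ is a marginal of $\rho$.
\item An \emph{operation on $X$} is a map
$\cE(\rho)=\sum_iK_i\rho K_i^\dagger$, where the $K_i$ act on $\cH_X$ and
$\sum_iK_i^\dagger K_i\le I$. It is also an operation on every superset of
$X$. Its dual is $\cE^*(Z)=\sum_iK_i^\dagger ZK_i$.
\item $\cE$ is \emph{lossless on $\rho$} if $\tr\cE(\rho)=\tr\rho$. It is a
\emph{channel} if it is lossless on all states.
\item $A\ind_\rho T$ means that $A\cap T=\emptyset$ and that $\rho|_{A\cup T}$
is the tensor product of a state on $A$ and a state on $T$. For normalised
$\rho$, the factors can be taken to be $\rho|_A$ and $\rho|_T$.
\end{itemize}

\begin{proposition}[Locality]\label{prop:local}
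Let $\cE$ and $\cF$ be operations on disjoint sets $X$ and $T$, and let
$X,T,S\subseteq\dom(\rho)$.
\begin{enumerate}
\item If $X\subseteq S$, then $\cE(\rho)|_S=\cE(\rho|_S)$.
\item $\cE(\cF(\rho))=\cF(\cE(\rho))$.
\item Suppose $\cE$ is lossless on $\rho$. Then $\cE(\rho)|_S=\rho|_S$
whenever $S\cap X=\emptyset$, and $\cE$ is lossless on $\cF(\rho)$.
\end{enumerate}
\end{proposition}

An operation may decrease the trace, as $\rho\mapsto Q\rho Q$ does for a
projection $Q$. Applying it and renormalising is what we call conditioning.

\begin{proposition}[Conditioning Test]\label{prop:test}
Let $\rho$ be normalised, and let $A,T\subseteq\dom(\rho)$ be arbitrary. Then
$A\ind_\rho T$ if and only if
\[
\cF(\rho)|_A=\tr(\cF(\rho))\,\rho|_A
\]
for every operation $\cF$ on $T$. In that case $A\ind_{\cF(\rho)}T$ for every
such $\cF$.
\end{proposition}

The test detects disjointness as well as factorisation, which will spare us
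any analysis of variable sets in the frame rule.

\subsection{Quantum Programs: Syntax and Semantics}

\begin{definition}[Syntax~\cite{Ying11}]
Programs are given by
\begin{align*}
C::={}&\mathbf{skip}\mid C_1;C_2\mid q:=\ket0\mid\qbar:=U[\qbar]\\
&\mid\mathbf{if}\ (\square m\cdot M[\qbar]=m\to C_m)\ \mathbf{fi}\\
&\mid\mathbf{while}\ M[\qbar]=1\ \mathbf{do}\ C\ \mathbf{od}.
\end{align*}
Here $\qbar$ is a list of distinct variables, $U$ is a unitary on
$\cH_{\qbar}$, and $M=\{M_m\}$ is a finite family of projections on
$\cH_{\qbar}$ with sum $I$. In a loop, $m\in\{0,1\}$.
\end{definition}

We abbreviate the last two constructs to $\mathbf{if}$ and $\mathbf{while}$,
write $\var(C)$ for the variables of $C$, and put $\cM_m(\rho)=M_m\rho M_m$.
The denotation $\sem C$ is an operation on $\var(C)$ and satisfies the
following equations, the series converging in trace norm
(see~\cite{Ying11} and~\cite[Section~3.3]{Ying16}):
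\begin{align*}
\sem{\mathbf{skip}}(\rho)&=\rho,\\
\sem{q:=\ket0}(\rho)&=\textstyle\sum_n\ket0_q\bra n\,\rho\,\ket n_q\bra0,\\
\sem{\qbar:=U[\qbar]}(\rho)&=U\rho U^\dagger,\\
\sem{C_1;C_2}&=\sem{C_2}\circ\sem{C_1},\\
\sem{\mathbf{if}}&=\textstyle\sum_m\sem{C_m}\circ\cM_m,\\
\sem{\mathbf{while}}&=\textstyle\sum_{n\ge0}\cM_0\circ(\sem C\circ\cM_1)^n.
\end{align*}
We call $C$ \emph{almost surely terminating} if $\sem C$ is a channel.

\section{Quantum Interpretation of BI Logic}\label{sec:assertions}

The definitions in this section and the next are those of~\cite{ZBHYY21}, read
with the conventions of Section~\ref{sec:conventions}. We reprove every
property of them that we use.

\subsection{Assertions about Quantum States}

The assertions of QSL are the formulas
\[
\phi::=\bD[S]\mid P\mid\bU[S]\mid\top\mid\bot\mid
\phi\wedge\phi\mid\phi\vee\phi\mid\phi*\phi .
\]
Here $P$ is a projection on some $\cH_S$, identified with its range, and
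$\bU[S]$ requires $\dim\cH_S<\infty$. Each of the three atoms has $S$ as its
set of free variables, and $\free(\phi)$ is the union of these sets over the
atoms of $\phi$.

\begin{definition}[Satisfaction]\label{def:sat}
For normalised $\rho$, the relation $\rho\models\phi$ requires
$\free(\phi)\subseteq\dom(\rho)$. Subject to this \emph{domain requirement}:
\begin{itemize}
\item $\top$ and $\bD[S]$ hold, $\bot$ fails, and $\wedge,\vee$ have their
usual meaning;
\item $P$ holds if the support of $\rho|_{\free(P)}$ lies in $P$;
\item $\bU[S]$ holds if $\rho|_S=I/\dim\cH_S$;
\item $\phi_1*\phi_2$ holds if $\rho_1\otimes\rho_2\preceq\rho$ for some
normalised $\rho_1\models\phi_1$ and $\rho_2\models\phi_2$ with disjoint
domains.
\end{itemize}
\end{definition}

To avoid dividing by probabilities, we let a nonzero state satisfy whatever
its normalisation satisfies. The zero state satisfies every assertion over its
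domain.

\subsection{Restriction Property}

\begin{proposition}\label{prop:assert}
Let $\rho$ be normalised, with $\free(\phi)\subseteq\dom(\rho)$.
\begin{enumerate}
\item $\rho\models\phi$ if and only if $\rho|_{\free(\phi)}\models\phi$.
\item If $\phi=\phi_1*\phi_2$, then $\rho\models\phi$ if and only if
$\rho\models\phi_1$, $\rho\models\phi_2$ and
$\free(\phi_1)\ind_\rho\free(\phi_2)$.
\item The normalised states on a fixed domain that satisfy $\phi$ form a
closed set in trace norm.
\end{enumerate}
\end{proposition}

The rules mention two classes of assertions.

\begin{definition}
We write $\phi\in\mathrm{CM}$ (\emph{closed under mixtures}) if, on each
domain, the normalised states satisfying $\phi$ form a convex set. We write
$\phi\in\mathrm{SP}$ (\emph{supported}, after Reynolds~\cite{Rey08}) if the
set of all normalised states satisfying $\phi$ is empty or has a
$\preceq$-least element.
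\end{definition}

\subsection{Quantum Modification of BI Formulas}

Modification is the counterpart in QSL of substitution. It is a partial
function, undefined whenever no clause below applies or a required
modification of a subformula is undefined.

\begin{definition}[Modification by a Command]
Let $C$ be $\qbar:=U[\qbar]$ or $q:=\ket0$, and let $X=\var(C)$. The formula
$\phi[C]$ is obtained as follows.
\begin{enumerate}
\item $\top$, $\bot$ and $\bD[S]$ are unchanged, as is every atom whose
variables avoid $X$. Modification distributes over $\wedge$ and $\vee$.
\item Let $X\subseteq\free(P)$. For a unitary, $P[C]=U^\dagger PU$. For an
initialisation, $P[C]=\bD[q]\wedge\lceil P\rceil_q$, where
\[
\lceil P\rceil_q=\{v\in\cH_{\free(P)\setminus q}:\ket0_q\otimes v\in P\}.
\]
\item For a unitary with $X\subseteq S$, the atom $\bU[S]$ is unchanged.
\item Let $\phi=\phi_1*\phi_2$, where each $A_i=\free(\phi_i)$ contains or
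avoids $X$. If $C$ is a unitary or both $A_i$ avoid $X$, then
$\phi[C]=\phi_1[C]*\phi_2[C]$. If $C$ is an initialisation and $q$ lies in
exactly one $A_i$, then $\phi[C]$ is
\[
\phi_1[C]\wedge\phi_2[C]\wedge(\bD[A_1\setminus q]*\bD[A_2\setminus q]).
\]
\end{enumerate}
\end{definition}

\begin{definition}[Modification by a Channel]
Let $\cE$ be a channel on $X$. The map $\phi\mapsto\phi[\cE]$ fixes $\top$,
$\bot$ and the projections whose variables avoid $X$, and distributes over
$\wedge$ and $\vee$. If $X\subseteq\free(P)$, then
$P[\cE]=\ker\cE^*(I-P)\subseteq\cH_{\free(P)}$.
\end{definition}

Every clause preserves the set of free variables.

\begin{proposition}\label{prop:mod}
Suppose the modification in question is defined and $\dom(\rho)$ contains all
variables involved.
\begin{enumerate}
\item If $\rho\models\phi[C]$, then $\sem C(\rho)\models\phi$.
\item $\rho\models\phi[\cE]$ if and only if $\cE(\rho)\models\phi$.
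\end{enumerate}
\end{proposition}

\section{Separation Logic for Quantum Programs}\label{sec:logic}

\subsection{Judgments and Validity}

A judgment $\{\phi\}C\{\psi\}$ is \emph{valid}, written
$\models\{\phi\}C\{\psi\}$, if $\sem C(\rho)\models\psi$ for every normalised
$\rho\models\phi$ whose domain contains the variables of the judgment. We use
this notion only for almost surely terminating $C$, so the output is
normalised too.

\subsection{Inference Rules}

\begin{figure*}[t]
\begin{gather*}
\textsc{Skip}\ \frac{}{\{\phi\}\mathbf{skip}\{\phi\}}\qquad
\textsc{Init}\ \frac{\phi[q:=\ket0]\ \text{defined}}
 {\{\phi[q:=\ket0]\}\,q:=\ket0\,\{\phi\}}\qquad
\textsc{Unit}\ \frac{\phi[\qbar:=U[\qbar]]\ \text{defined}}
 {\{\phi[\qbar:=U[\qbar]]\}\,\qbar:=U[\qbar]\,\{\phi\}}\\[5pt]
\textsc{Seq}\ \frac{\{\phi\}C_1\{\psi\}\quad\{\psi\}C_2\{\mu\}}
 {\{\phi\}C_1;C_2\{\mu\}}\qquad
\textsc{RIf}\ \frac{\{\phi*M_m\}C_m\{\psi\}\ \text{for all }m\quad
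 \psi\in\mathrm{CM}}{\{\phi*\bD[\qbar]\}\mathbf{if}\{\psi\}}\\[5pt]
\textsc{RLoop}\ \frac{\{\phi*M_1\}C\{\phi*\bD[\qbar]\}\quad\phi\in\mathrm{CM}}
 {\{\phi*\bD[\qbar]\}\mathbf{while}\{\phi\wedge M_0\}}\qquad
\textsc{Weak}\ \frac{\phi\to_G\phi'\quad\{\phi'\}C\{\psi'\}\quad\psi'\to_G\psi}
 {\{\phi\}C\{\psi\}}\\[5pt]
\textsc{Conj}\ \frac{\{\phi_1\}C\{\psi_1\}\quad\{\phi_2\}C\{\psi_2\}}
 {\{\phi_1\wedge\phi_2\}C\{\psi_1\wedge\psi_2\}}\qquad
\textsc{Disj}\ \frac{\{\phi_1\}C\{\psi_1\}\quad\{\phi_2\}C\{\psi_2\}}
 {\{\phi_1\vee\phi_2\}C\{\psi_1\vee\psi_2\}}\\[5pt]
\textsc{Const}\ \frac{\{\phi\}C\{\psi\}\quad\free(\mu)\cap\var(C)=\emptyset}
 {\{\phi\wedge\mu\}C\{\psi\wedge\mu\}}\\[5pt]
\textsc{Frame}\ \frac{\{\phi\}C\{\psi\}\quad\free(\mu)\cap\var(C)=\emptyset
 \quad\bigl(\free(\psi)\cup\var(C)\subseteq\free(\phi)\ \text{ or }\
 \psi\in\mathrm{SP}\bigr)}{\{\phi*\mu\}C\{\psi*\mu\}}\\[5pt]
\textsc{UnCR}\ \frac{\{\phi\}C\{\psi\}\quad\cE\text{ a channel on }X\quad
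 X\cap\var(C)=\emptyset\quad\phi[\cE],\psi[\cE]\ \text{defined}}
 {\{\phi[\cE]\}C\{\psi[\cE]\}}
\end{gather*}
\caption{The proof system QSL of~\cite{ZBHYY21}.}
\label{fig:rules}
\end{figure*}

We write $\vdash$ for derivability by the rules of Fig.~\ref{fig:rules}. In
\textsc{Weak}, the premise $\phi\to_G\phi'$ says that $\phi$ implies $\phi'$
on all states whose domain contains $\free(\phi)\cup\free(\phi')$.

The alternative side conditions of \textsc{Frame} have the same effect:
\begin{itemize}
\item[$(\star)$] if two normalised inputs satisfy $\phi$, terminate almost
surely and agree on $\free(\phi)$, then their outputs agree on $\free(\psi)$.
\end{itemize}
Under the first condition, the output on $\free(\psi)$ can be computed from
the input on $\free(\phi)$. Under the second, it has only one possible value.
Our proof applies this to an input and its conditioned version.

\subsection{Soundness}

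\begin{theorem}[Soundness of QSL]\label{thm:sound}
Suppose $\vdash\{\phi\}C\{\psi\}$, and let $\dom(\rho)$ contain the variables
of this judgment. If $\rho\models\phi$ and $\sem C$ is lossless on $\rho$,
then $\sem C(\rho)\models\psi$. In particular, if $C$ is almost surely
terminating, then $\models\{\phi\}C\{\psi\}$.
\end{theorem}

The last sentence is~\cite[Theorem~4.2]{ZBHYY21}. The proof is in
Supplementary Material~\ref{app:sound}.

\section{Discussion and Related Work}

\subsection{Conventions in the Statement}\label{sec:conventions}

\noindent\textbf{Domains.}
The main text of~\cite{ZBHYY21} gives the Kripke clauses of BI without the
domain requirement, and imposes it explicitly only for a variant called BI
with domains. Its soundness proof, however, uses the description of $*$ in
Proposition~\ref{prop:assert}(2), which depends on the requirement. So does
the theorem. Indeed, \textsc{Skip} and \textsc{Weak} give
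$\{\top\vee\bD[q]\}\mathbf{skip}\{\bD[q]\}$, and \textsc{Frame} then gives
\[
\{(\top\vee\bD[q])*\bD[r]\}\ \mathbf{skip}\ \{\bD[q]*\bD[r]\}.
\]
Without the requirement, the state on no variables satisfies
$\top\vee\bD[q]$. A Bell state on $q,r$ then satisfies the precondition and
violates the postcondition.

Only such unbalanced disjunctions matter. If both sides of every disjunction
in a formula have the same free variables, then the Kripke clauses imply the
domain requirement, by induction on the formula. Outside a $*$, the
requirement is automatic on states that contain all the variables. Hence
Theorem~\ref{thm:sound} also holds under the unmodified clauses for every
derivation with no unbalanced disjunction beneath a $*$.

\smallskip
\noindent\textbf{Channels.}
In \textsc{UnCR} we follow the equation $\sum_iK_i^\dagger K_i=I$ stated
in~\cite{ZBHYY21}. For a trace-decreasing map the rule can fail. Apply it to
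$\{\ket{00}_{qr}\bra{00}\}\mathbf{skip}\{\ket0_q\bra0\}$, with $\cE$
projecting $r$ onto $\ket0$. The state $\ket{11}$ satisfies the modified
precondition but not the postcondition, which is unchanged. Our proof needs
trace preservation only for $\bot$ and for projections that avoid $X$. It thus
covers arbitrary operations when neither occurs, as in the derived rule
\textsc{PEPR} of~\cite{ZBHYY21}.

\smallskip
\noindent\textbf{Dimension.}
If $\cH_q$ were one-dimensional, we could derive
$\{\top\}\mathbf{skip}\{\bU[q]\}$. Framing with $\bU[q]$ would give a
satisfiable precondition and the unsatisfiable postcondition $\bU[q]*\bU[q]$.

\subsection{Related work}\label{sec:related}

The logic and its soundness theorem are due to Zhou et al.~\cite{ZBHYY21}.
Propositions~\ref{prop:assert}(1,2) and~\ref{prop:mod} have counterparts
there. For the rules other than \textsc{Frame} we follow their arguments in
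outline, while merging the three kinds of modification into one induction and
supplying the steps about termination and infinite mixtures.

Two lines of work are close to our proof of \textsc{Frame}. The first concerns
quantum encryption, where it is well known that a channel with constant output
removes all correlation with a reference system. This is essentially the case
$\phi=\top$ of the supported frame rule. Mosca, Tapp and de
Wolf~\cite{MTW00} compute the effect of such a channel on a maximally
entangled input by showing that it annihilates off-diagonal matrix units.
Hayden, Leung, Shor and Winter~\cite[Lemma~III.2]{HLSW04} analyse
approximately randomising maps by letting the measurement on the reference act
first. We use the same exchange. The additional point is that independence
from the frame makes an arbitrary precondition survive the conditioning.

The second line is classical. Jereb and Simpson~\cite{JS25} derive the
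probabilistic frame rule from a property called \emph{relative tightness},
which they formulate by conditional independence. Property $(\star)$ plays the
same role here. It compares two runs, and so needs no joint state of input and
output. Their assertions also carry a domain requirement.

Later quantum logics for local
reasoning~\cite{LLSS22,WDX23,SZFY24,MHWD25}, and the analysis of tensor-based
separating conjunctions in~\cite{LTP26}, concern different proof systems. We
are not aware of another proof of Theorem~4.2 of~\cite{ZBHYY21}.

\section{Conclusion}

The frame rule of QSL is sound because conditioning on the frame preserves the
precondition and commutes with the program. Since the proof uses only
marginals and Kraus operators, it may be a convenient basis for mechanising
QSL. We have not treated the larger assertion language with implications that
appears in the supplement of~\cite{ZBHYY21}.

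\onecolumn
\begin{center}\Large\textbf{Supplementary Material}\end{center}
\appendices

\section{Deferred Proofs for Section~\ref{sec:prelim}}

\subsection{Proof of Proposition~\ref{prop:local}}

\begin{proof}
(1) If $Z$ acts on $S$, then so does $\cE^*(Z)$. Hence
$\tr(Z\cE(\rho))=\tr(\cE^*(Z)\,\rho|_S)=\tr(Z\cE(\rho|_S))$.

(2) Kraus operators on disjoint sets of variables commute.

(3) For $Z\ge0$ acting on $S$,
\[
\tr\bigl(Z(\rho-\cE(\rho))\bigr)
=\tr\bigl(((I-\cE^*(I))\otimes Z)\,\rho\bigr)\ge0 .
\]
So $\rho|_S-\cE(\rho)|_S$ is positive with trace zero, and therefore vanishes.
Taking $S=T$ and using (1) and (2) gives
$\tr\cE(\cF(\rho))=\tr\cF(\cE(\rho)|_T)=\tr\cF(\rho|_T)=\tr\cF(\rho)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:test}}

\begin{proof}
If $A\ind_\rho T$, then $\cF(\rho)|_{A\cup T}=\rho|_A\otimes\cF(\rho|_T)$ by
Proposition~\ref{prop:local}(1). This gives both the stated equation and
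$A\ind_{\cF(\rho)}T$.

Conversely, assume the equation for all $\cF$. If $q\in A\cap T$, resetting
$q$ to $\ket i$ gives $\rho|_q=\ket i\bra i$ for both $i=0$ and $i=1$, which
is impossible. So $A\cap T=\emptyset$. Taking $\cF(\rho)=Q\rho Q$ now gives
\[
\tr((P\otimes Q)\rho)=\tr(P\rho)\tr(Q\rho)
\]
for all projections $P$ on $\cH_A$ and $Q$ on $\cH_T$. By polarisation, every
matrix unit $\ket i\bra j$ is a linear combination of projections. Thus
$\rho|_{A\cup T}$ and $\rho|_A\otimes\rho|_T$ have the same matrix entries.
\end{proof}

\section{Deferred Proofs for Section~\ref{sec:assertions}}

\subsection{Proof of Proposition~\ref{prop:assert}}

\begin{proof}
We use induction on $\phi$. Each atom is a closed condition on the marginal of
its variables, and the cases $\top,\bot,\wedge,\vee$ are immediate. Let
$\phi=\phi_1*\phi_2$ and $A_i=\free(\phi_i)$.

If $\rho_1,\rho_2$ witness $\rho\models\phi$, then $A_i\subseteq\dom(\rho_i)$
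by the domain requirement. Taking marginals of $\rho_1\otimes\rho_2$ gives
$A_1\ind_\rho A_2$ and $\rho|_{A_i}=\rho_i|_{A_i}$, so $\rho\models\phi_i$ by
(1) for $\phi_i$. Conversely, if the three conditions in (2) hold, then
$\rho|_{A_1}$ and $\rho|_{A_2}$ are witnesses. This proves (2).

Each of the three conditions depends only on $\rho|_{A_1\cup A_2}$ and is
closed. For the first two this is the induction hypothesis. For the third it
holds because marginals and tensor products are continuous in trace norm. This
proves (1) and (3).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:mod}}

\begin{proof}
We may take $\rho$ normalised. In part (1) put $\cE=\sem C$, so that in both
parts $\cE$ is a channel on $X$. We use induction on $\phi$. The cases
$\top,\bot,\bD[S],\wedge,\vee$ are immediate, and atoms avoiding $X$ are
covered by Proposition~\ref{prop:local}(3). Three cases remain, of which only
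the first occurs in part (2).

\smallskip\noindent-- \emph{$\phi=P$ with $X\subseteq\free(P)$.}
For bounded $G\ge0$ on $\cH_S$, diagonalising $\sigma|_S$ shows that
$\sigma\models\ker G$ if and only if $\tr(G\sigma)=0$. Hence
\[
\cE(\rho)\models P\iff\tr\bigl(\cE^*(I-P)\rho\bigr)=0
\iff\rho\models\ker\cE^*(I-P).
\]
In part (2) this kernel is $P[\cE]$ by definition. For a unitary it is
$U^\dagger PU$. For an initialisation,
$\cE^*(I-P)=I_q\otimes\bra0(I-P)\ket0$, whose kernel is
$\cH_q\otimes\lceil P\rceil_q$. In each case the last condition is equivalent
to the modified formula.

\smallskip\noindent-- \emph{$\phi=\bU[S]$ with $X\subseteq S$.}
Here $C$ is a unitary, so $\cE$ fixes $I/\dim\cH_S$. Apply
Proposition~\ref{prop:local}(1).

\smallskip\noindent-- \emph{$\phi=\phi_1*\phi_2$.}
Either form of $\phi[C]$ gives $\rho\models\phi_i[C]$, so
$\cE(\rho)\models\phi_i$. By Proposition~\ref{prop:assert}(2), it remains to
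show $A_1\ind_{\cE(\rho)}A_2$. For the first form we have $A_1\ind_\rho A_2$.
This is preserved by Proposition~\ref{prop:local}(3) if $X$ avoids both sets,
and by Proposition~\ref{prop:test} if $X$ lies in one of them. For the second
form, say $q\in A_1\setminus A_2$. Then $(A_1\setminus q)\ind_\rho A_2$, so
$A_1\cap A_2=\emptyset$ and
\[
\cE(\rho)|_{A_1\cup A_2}
=\bigl(\ket0_q\bra0\otimes\rho|_{A_1\setminus q}\bigr)\otimes\rho|_{A_2}.
\qedhere
\]
\end{proof}

\section{Deferred Proof for Section~\ref{sec:logic}}\label{app:sound}

\subsection{Proof of Theorem~\ref{thm:sound}}

\begin{proof}
Tensor the input with $\ket0\bra0$ on each variable of the derivation that is
missing from its domain. The output acquires the same factor, so by
Proposition~\ref{prop:assert}(1) neither the hypotheses nor the conclusion
change. We may therefore fix a domain $V$ containing all variables of the
derivation, and prove the theorem for all states on $V$ by induction on the
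derivation.

The claim is invariant under positive scaling and trivial for the zero state.
So in each case let $\rho$ be a normalised state that satisfies the
precondition of the conclusion and on which its program is lossless. Let
$\tau$ be the output, which is also normalised.

\medskip\noindent-- \textsc{Skip}, \textsc{Weak}, \textsc{Conj},
\textsc{Disj}. These follow from the definitions and the induction hypothesis
at $\rho$.

\medskip\noindent-- \textsc{Init}, \textsc{Unit}. Apply
Proposition~\ref{prop:mod}(1).

\medskip\noindent-- \textsc{Seq}. Since
$1\ge\tr\sem{C_1}(\rho)\ge\tr\tau=1$, both stages are lossless on their
inputs. Apply the two induction hypotheses in turn.

\medskip\noindent-- \textsc{Const}. The induction hypothesis gives
$\tau\models\psi$. Proposition~\ref{prop:local}(3) gives
$\tau|_{\free(\mu)}=\rho|_{\free(\mu)}$, so $\tau\models\mu$.

\medskip\noindent-- \textsc{Frame}. Put $A=\free(\phi)$, $B=\free(\psi)$ and
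$T=\free(\mu)$. By Proposition~\ref{prop:assert}(2), we have
$\rho\models\phi\wedge\mu$ and $A\ind_\rho T$. As in \textsc{Const},
$\tau\models\psi\wedge\mu$. It remains to prove $B\ind_\tau T$, for which we
use the conditioning test.

Let $\cF$ be an operation on $T$, and put $p=\tr\cF(\rho)$. By
Proposition~\ref{prop:local}(2,3), the state $\cF(\tau)=\sem C(\cF(\rho))$
also has trace $p$. We must show $\cF(\tau)|_B=p\,\tau|_B$, which is trivial
if $p=0$. Otherwise consider the normalised states
\[
\rho'=\cF(\rho)/p,\qquad\tau'=\cF(\tau)/p=\sem C(\rho').
\]
Since $A\ind_\rho T$, Proposition~\ref{prop:test} gives $\rho'|_A=\rho|_A$.
\begin{itemize}
\item If $B\cup\var(C)\subseteq A$, then
$\tau'|_A=\sem C(\rho'|_A)=\sem C(\rho|_A)=\tau|_A$ by
Proposition~\ref{prop:local}(1).
\item Suppose $\psi\in\mathrm{SP}$. We have $\rho'\models\phi$ by
Proposition~\ref{prop:assert}(1), so the induction hypothesis at $\rho'$ gives
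$\tau'\models\psi$. The least state satisfying $\psi$ is then a marginal of
both $\tau$ and $\tau'$, and its domain contains $B$.
\end{itemize}
In both cases $\tau'|_B=\tau|_B$. So $B\ind_\tau T$ by
Proposition~\ref{prop:test}, and $\tau\models\psi*\mu$.

\medskip\noindent-- \textsc{UnCR}. By Proposition~\ref{prop:mod}(2),
$\cE(\rho)\models\phi$. By Proposition~\ref{prop:local}(2,3), $\sem C$ is
lossless on $\cE(\rho)$ with output $\cE(\tau)$. The induction hypothesis
gives $\cE(\tau)\models\psi$, and Proposition~\ref{prop:mod}(2) gives
$\tau\models\psi[\cE]$.

\medskip
The last two rules use the following observations.
\begin{itemize}
\item[(a)] If $\sigma\models\phi*\bD[\qbar]$, then
$\cM_m(\sigma)\models\phi*M_m$. Indeed, suppose $\cM_m(\sigma)\ne0$. Its
support lies in $M_m$. By Proposition~\ref{prop:test}, its marginal on
$\free(\phi)$ is a multiple of that of $\sigma$, and $\free(\phi)$ remains
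independent of $\qbar$. Now use Proposition~\ref{prop:assert}(1,2).
\item[(b)] If $\chi\in\mathrm{CM}$, then a convergent sum of states satisfying
$\chi$ satisfies $\chi$. Convexity gives this for the partial sums, and
Proposition~\ref{prop:assert}(3) gives it for the limit. Projections belong to
$\mathrm{CM}$, since $\tr((I-P)\sigma)=0$ is linear in $\sigma$.
\end{itemize}

\medskip\noindent-- \textsc{RIf}. Put $\rho_m=\cM_m(\rho)$, so that
$\tau=\sum_m\sem{C_m}(\rho_m)$. We have
$\tr\sem{C_m}(\rho_m)\le\tr\rho_m$, and both sides sum to $1$. So each branch
is lossless on its input. By (a) and the induction hypotheses, every summand
of $\tau$ satisfies $\psi$. By (b), so does $\tau$.

\medskip\noindent-- \textsc{RLoop}. With $C$ the loop body, put $\rho_0=\rho$
and $\rho_{n+1}=\sem C(\cM_1(\rho_n))$, so that $\tau=\sum_n\cM_0(\rho_n)$.
Let $\ell_n=\tr\cM_1(\rho_n)-\tr\rho_{n+1}\ge0$. Summing the identities
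\[
\tr\rho_n-\tr\rho_{n+1}=\tr\cM_0(\rho_n)+\ell_n
\]
gives $1\ge\tr\tau+\sum_n\ell_n$. Hence every $\ell_n$ is zero, that is,
$\sem C$ is lossless on every $\cM_1(\rho_n)$. Applying (a) and the induction
hypothesis repeatedly shows that $\rho_n\models\phi*\bD[\qbar]$ for all $n$.
By (a) again, each $\cM_0(\rho_n)$ satisfies $\phi*M_0$, and hence both $\phi$
and $M_0$. By (b), $\tau\models\phi\wedge M_0$.
\end{proof}

\end{document}
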